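\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[alphabetic]{amsrefs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Link}{Link}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\begin{document}

\title{The Density of Link Packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how much room a link needs when prescribed components are held apart. For classical links the least volume is found up to a constant factor, however the constrained sublinks are tangled with one another. With two colors it is a Heegaard genus plus a logarithm. When only linking numbers are prescribed, in any dimension $d$, almost all links have the same sharp packing density. That density, and the exponent in Freedman's problem of packing Hopf links, agree with the optimal density of centers in a sphere packing of $\R^d$ up to a factor polynomial in $d$.
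\end{abstract}

\maketitle

\section{Introduction and Theorems}

The densest packing of equal balls is known in a few dimensions, among them $3$, $8$ and $24$ \cites{hales17,viazovska17,CKMRV17}. In high dimensions the upper and lower bounds are still exponentially far apart; see \cites{KL78,klartag25}. Freedman \cite{freedman23} proposed a topological counterpart. Put $n$ copies of a link $L$ in the unit cube $I^3$, in disjoint topological balls, keeping distinct components of the same copy $\epsilon$ apart. How large can $n$ be? For the Hopf link he proved $n \leq \exp(O(\epsilon^{-3}))$. Manin and Portnoy \cite{MP23} showed that $\exp(c_L\epsilon^{-3})$ copies of any link do fit, and Freedman \cite{freedman24} then extended the upper bound to all non-split links.

This work leaves three things open. First, it treats only split unions, and its lower bound allows only boundedly many link types, whereas the question in \cite{freedman23} makes sense for any link. Second, it gives no density, since the constant in the exponent is not identified. Third, it does not relate the packing of links to the packing of balls. We take these up in order. Theorems \ref{thm:volume} and \ref{thm:heegaard} determine the order of magnitude for arbitrary classical links. Theorem \ref{thm:threshold} produces a sharp density for almost all patterns of linking numbers. Theorem \ref{thm:spheres} shows that in high dimensions Freedman's original problem is the sphere packing problem, up to a polynomial factor.\footnote{We write $A \asymp B$ if $A/B$ lies between two positive absolute constants, and $A \asymp_k B$ if the constants depend only on $k$. Logarithms are natural. Links are smooth, have labeled and oriented components, and are considered up to isotopy.}

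We begin in dimension three. Give each component of a link $\cL$ one of $k$ colors, and divide $\cL$ into sublinks $L_1,\dots,L_n$, called \emph{blocks}. A \emph{diagonal-$\epsilon$-embedding} places $\cL$ in $I^3$ so that two components are at distance $\geq \epsilon$ whenever they lie in the same block and have different colors. In the problem above the blocks are the copies of $L$, and each component of $L$ has its own color. Now the blocks may be tangled together in any way.

\begin{defin*}
The \emph{packing volume} $V(\cL)$ is the infimum of $\epsilon^{-3}$ over all diagonal-$\epsilon$-embeddings with $\epsilon \leq 1$. We write $V^*(\cL)$ for the packing volume when all of $\cL$ is treated as a single block. A \emph{grouping} is a partition $\cP$ of the set of blocks. Its parts are called \emph{classes}, and $\cL_P$ is the union of the blocks in the class $P$.
\end{defin*}

We usually rescale so that the separation is $1$ and $V$ measures the volume of the cube.

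\begin{thm}\label{thm:volume}
For every $k$-colored link $\cL$ with blocks $L_1,\dots,L_n$,
\begin{equation}\label{eq:volume}
V(\cL) \asymp_k \min_{\cP}\Big(\log\abs{\cP} + \max_{P \in \cP} V^*(\cL_P)\Big).
\end{equation}
In particular $V(\cL) \leq C_k\big(\log n + \max_j V(L_j)\big)$.
\end{thm}

For a given grouping, the expression in (\ref{eq:volume}) does not see how different classes are tangled. So there is an absolute $c>0$ such that, for small $\epsilon$, \emph{every} link made of at most $\exp(c\epsilon^{-3})$ Hopf pairs has a diagonal-$\epsilon$-embedding, whatever its crossing number. The lower bound on $V$ is Freedman's coloring argument. The point of the theorem is that this argument finds the only obstruction.

\begin{proof}[Proof of the lower bound]
Suppose $\cL$ lies with separation $1$ in a cube of side $s \geq 1$. Cut the cube into $N = \lceil 10s \rceil^3$ equal closed tiles. A tile has diameter less than $1/5$, so it meets at most one color of a given block. Each block thus colors the tiles, leaving white those it misses. Group the blocks by this coloring. There are at most $(k+1)^N$ classes. Within a class, points of different colors are at least $4/5$ apart, so $V^*(\cL_P) \leq 2s^3$.
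\end{proof}

For the upper bound we put all the classes into one fixed framework and concentrate their mutual tangling in a single braid. Let $t \geq 0$ be a multiple of $k$, and let $Y$ be the $1$-skeleton of the tiling of $[0,t]^3$ by cubes of side $k$. If $t=0$ then $Y$ is a point. For $1 \leq c \leq k$ put
\[
Y_c = Y + (c,c,c), \qquad X_c = Y_c \cup \{(c,c,z) : z \leq c\}.
\]
Every point of $X_c$ has at least two coordinates congruent to $c$ mod $k$. Hence $\dist(X_c,X_{c'}) \geq 1$ for $c \neq c'$. Say that a colored link is in \emph{lattice position} if, for each $c$, its part of color $c$ lies within $1/100$ of $Y_c$.

\begin{lemma}\label{lm:lattice}
If $V^*(\cM) < s^3$ and $t \geq 4ks+k$, then $\cM$ can be isotoped into lattice position.
\end{lemma}

\begin{proof}
Scale $\cM$ to lie in $[k,t]^3$ with different colors $4k$ apart. In general position, color $c$ misses the $1$-skeleton dual to the tiling that defines $Y_c$. The complement of this dual graph can be isotoped into any neighborhood of $Y_c$ with each point staying in its own tile. Do this for each color. No point moves farther than $\sqrt3\,k < 2k$, so different colors never meet.
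\end{proof}

Fix a grouping. Let $S$ be the slab $-1 \leq z \leq 0$, and let $\lambda$ be the line $x=y$ in the horizontal plane. Call a link \emph{admissible} if:
\begin{enumerate}
\item the height $z$ is a Morse function on it, with all maxima above $S$ and all minima below $S$;
\item outside the interior of $S$, its part of color $c$ lies within $1/10$ of $X_c$;
\item it meets $S$ in a pure braid based at a finite set $Z \subset \lambda$, and the strands of each single class form a trivial braid.
\end{enumerate}

\begin{lemma}\label{lm:admissible}
If each $\cL_P$ can be isotoped into lattice position, then $\cL$ is isotopic to an admissible link.
\end{lemma}

\begin{proof}
Put each class in lattice position separately. Superimpose the results, in general position, to get a link $\cL^0$. From any point within $1/100$ of $Y_c$, a strictly descending path leads below $S$ while staying within $1/10$ of $X_c$. It uses vertical edges, follows horizontal edges with very small slope, and ends along the ray. Pull each minimum of $\cL^0$ down such a path, choosing the paths to miss the link and each other and to cross $S$ vertically over $\lambda$. This makes $\cL^0$ admissible, with trivial braid.

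Now run, simultaneously, isotopies taking each class of $\cL^0$ to the corresponding class of $\cL$. In general position, this changes $\cL^0$ into $\cL$ by finitely many crossing changes, each between two different classes. It therefore suffices to show that if $\cM$ is admissible and $\cM'$ results from one such crossing change, then $\cM'$ is isotopic to an admissible link.

Recall that a \emph{bridge sphere} cuts a link in $S^3$ into two trivial tangles. A \emph{perturbation} introduces a small zigzag at one puncture, replacing it by three. We use Birman's stable equivalence theorem: any two bridge spheres of a link become isotopic, through bridge spheres, after finitely many perturbations of each \cite{birman76}; see also the proof of \cite{zupan13}*{Theorem 2.2}.

The sphere $F = \{z=0\} \cup \{\infty\}$ is one bridge sphere for $\cM$. To find another, isotope $\cM$ so that the crossing to be changed is formed by two short monotone arcs near a horizontal plane. Pull all maxima above that plane and all minima below it, without disturbing the crossing. This gives a bridge sphere $F'$ and an arc $\gamma \subset F'$, joining punctures of different classes, such that $\cM'$ is obtained by inserting a full twist along $\gamma$.

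A perturbation of $F'$ can be made away from $\gamma$, so it preserves this description of $\cM'$. A perturbation of $F$ can be made by replacing one strand in $S$ by three nearby translates in the direction of $\lambda$, joined by a small cap above $S$ and a small cup below $S$. Tripling a strand of a trivial braid in this way gives a trivial braid, so $\cM$ stays admissible. By Birman's theorem we may thus assume $F'=F$, and we may move $\gamma$ off $\infty$. The twist along $\gamma$ becomes trivial when all but one class is forgotten. Inserting it at the top of $S$ gives an admissible position for $\cM'$.
\end{proof}

We have no control on the length of the braid in $S$. What matters is the alphabet in which it can be written. Fix an open half-plane bounded by $\lambda$. For $a,b \in Z$, let $A_{ab}=A_{ba}$ be the full twist along an arc from $a$ to $b$ with interior in that half-plane. All such arcs are isotopic, and the $A_{ab}$ are Artin's generators of the pure braid group. Call $A_{ab}$ \emph{mixed} if $a$ and $b$ are in different classes.

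\begin{lemma}\label{lm:braid}
A pure braid that is trivial on each class is a product of mixed generators and their inverses.
\end{lemma}

\begin{proof}
The ordered configuration space of $Z$ is obtained from the product of the configuration spaces of the classes by deleting the complex hyperplanes $z_a=z_b$ for the mixed pairs. The kernel of the induced map on fundamental groups is normally generated by one meridian of each deleted hyperplane, that is, by the mixed $A_{ab}$. So we need only show that the subgroup $G$ they generate is already normal.

Artin's relations \cite{artin47} give
\begin{equation}\label{eq:artin}
A_{ab}^{\pm1} A_{ij} A_{ab}^{\mp1} \in \langle A_{ij}, A_{aj}, A_{bj} \rangle \qquad \text{for } j \notin \{a,b\}.
\end{equation}
They are usually stated with $j$ the largest index. But the points may be placed around a circle, with the arcs as chords, and then a cyclic relabeling makes any chosen $j$ the largest.

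It is enough to conjugate a mixed $A_{ij}$ by $A_{ab}^{\pm1}$, where $a$ and $b$ lie in one class $P$. At least one of $i,j$ is not in $P$; call it $j$. Then all three generators on the right of (\ref{eq:artin}) are mixed, so the conjugate lies in $G$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:volume}]
Take a grouping with $m$ classes and put $s^3 = 2\max_P V^*(\cL_P)$. By Lemmas \ref{lm:lattice} and \ref{lm:admissible} we may assume $\cL$ is admissible, with $t \leq 4ks+2k$. Squeezing the region below $S$ vertically, we may also assume $z \geq -2$ on $\cL$. It remains to position the braid.

Use horizontal coordinates $(u,v)$ with $(x,y) = (v+u,v-u)$. Then $\lambda$ is the line $u=0$, the ray of $X_c$ lies over $(u,v)=(0,c)$, and true distances are $\sqrt2$ times coordinate distances. Let $\ell = \lceil \log_2 m \rceil$ and label the classes by distinct words $w \in \{\pm1\}^\ell$. For the class $P$ with label $w$, define
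\[
\phi_P(u) = w_i\, k \sin(u/k), \qquad 2\pi k(i-1) \leq u \leq 2\pi k i, \quad 1 \leq i \leq \ell.
\]
The \emph{track} of a point $a=(0,v_a) \in Z$ of class $P$ is the graph of $v_a+\phi_P$.

Suppose $a$ and $b$ lie in different classes $P$ and $P'$. Then $\phi_P-\phi_{P'}$ takes every value in $[-2k,2k]$, while $0<\abs{v_a-v_b}<k$. So the tracks of $a$ and $b$ meet. Up to their first meeting point they form an embedded arc from $a$ to $b$ with interior in $u>0$. We can therefore perform $A_{ab}^{\pm1}$ by moving $a$ and $b$ along their tracks, once around each other near that point, and back. By Lemma \ref{lm:braid}, the whole braid can be positioned in $S$ so that each strand projects to within $1/100$ of its track. Its length costs nothing, since the strands may be as close to horizontal as we like.

Let $T_{P,c}$ be the graph of $c+\phi_P$. The part of $\cL_P$ with color $c$ now lies within $1/5$ of
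\begin{equation}\label{eq:region}
X_c \cup \big(T_{P,c} \times [-1,0]\big).
\end{equation}
For fixed $P$ these $k$ sets are at mutual distance at least $1$. Indeed, this holds for the $X_c$. It holds for the $T_{P,c}$ because $\phi_P$ is $1$-Lipschitz. Finally, $Y_c$ lies in $z \geq 1$, and the ray of $X_c$ lies over a point of $T_{P,c}$. So every required separation is at least $3/5$.

The link lies in a cube of side $O(t+k)$ together with a protruding straight bar, of length $O(k\ell)$ and with cross-section of diameter $O(k)$. Fold the bar back and forth into an adjacent cube of volume $O(k^3\ell)$, making the bending radii and the gaps a large fixed multiple of $k$. This is an isotopy, and it leaves the separations above $1/4$. After rescaling, $V(\cL) = O\big(k^3(s^3+\ell)\big)$. Taking each block as its own class gives the last assertion of the theorem.
\end{proof}

With two colors, red and blue, the geometry can be removed from (\ref{eq:volume}) altogether. Let $g(\cL)$ be the least genus of a Heegaard surface of $S^3$ that has all red components on one side and all blue components on the other.

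\begin{thm}\label{thm:heegaard}
For every two-colored link $\cL$ with blocks,
\begin{equation}\label{eq:heegaard}
V(\cL) \asymp 1+ \min_{\cP}\Big(\log\abs{\cP} + \max_{P \in \cP} g(\cL_P)\Big).
\end{equation}
If $\cL$ is the split union of non-split links $L_1,\dots,L_n$, each with one red and one blue component, then
\begin{equation}\label{eq:split}
V(\cL) \asymp \log n + \max_j g(L_j).
\end{equation}
\end{thm}

\begin{proof}
For (\ref{eq:heegaard}) it suffices to show that $V^*(\cM) \asymp 1+g(\cM)$. Take $k=2$. The complement in $S^3$ of a regular neighborhood of $Y$ is a regular neighborhood of the dual graph, which has a vertex at infinity. So the boundary of the $1/4$-neighborhood of $Y$ is a Heegaard surface, and its genus is comparable to $t^3$. In lattice position a translate of this surface separates red from blue. Lemma \ref{lm:lattice} thus gives $g(\cM) = O(V^*(\cM))$.

Conversely, choose $t$ with $t^3 = O(1+g(\cM))$ so that the surface around $Y$ has genus at least $g(\cM)$. Stabilize a Heegaard surface separating the colors of $\cM$, away from the link, until the genera agree. By Waldhausen's theorem \cite{waldhausen68}, Heegaard splittings of $S^3$ with the same genus are isotopic, with either matching of the sides. So we may assume red lies inside the $1/4$-neighborhood of $Y$ and blue outside it. Push red to within $1/10$ of $Y$, and pull blue radially into $[-1,t+1]^3$. The colors are now more than $1/10$ apart, so $V^*(\cM) = O(1+g(\cM))$.

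For (\ref{eq:split}) we use a form of the surgery argument of \cite{freedman24}. Call a colored link \emph{color-split} if it is a split union of links of one color each.

\begin{lemma}\label{lm:surgery}
If $\cM$ is a split union of $m$ two-colored links, none of them color-split, then $g(\cM) \geq m$.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_m$ be disjoint balls containing these links. Let $\Sigma$ be a closed surface bounding a region that contains all the red components and no blue ones. Compress $\Sigma$ along innermost disks in the spheres $\partial D_j$ until it misses them. The disks miss $\cM$, so the new surface still bounds such a region. The sum of the genera of its components has not gone up. If all its components in $D_j$ were spheres, the link in $D_j$ would be color-split. So each $D_j$ contains a component of positive genus.
\end{proof}

Every grouping has a class with at least $n/\abs{\cP}$ blocks, and $\log\abs{\cP} + n/\abs{\cP} \geq \log n$. Also $g(\cL_P) \geq g(L_j) \geq 1$ whenever $L_j$ belongs to $P$. This gives the lower bound in (\ref{eq:split}). The grouping into single blocks gives the upper bound.
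\end{proof}

\begin{note}
Let $L$ be any non-split link of two components. By (\ref{eq:split}), there are absolute constants $c$ and $C$ such that no copy of $L$ fits when $\epsilon^{-3} < c\,g(L)$, while for $\epsilon^{-3} > C g(L)$ the number that fit lies between $e^{c\epsilon^{-3}}$ and $e^{C\epsilon^{-3}}$. So the link type decides only when packing can begin. Tangling can also help: $2n$ fibers of the Hopf map, paired off into red and blue, have $g=1$ and hence bounded packing volume.
\end{note}

Freedman asked whether packing numbers with partial constraints are infinite, unbounded, exponential or polynomial. The same construction answers this when the constraints come in blocks.

\begin{thm}\label{thm:dichotomy}
Let $L$ be a fixed colored link with blocks. Consider diagonal-$\epsilon$-embeddings of split unions of copies of $L$, with every block of every copy counted as a block. If each block of $L$ is color-split, then for small $\epsilon$ infinitely many copies fit simultaneously.\footnote{That is, there are countably many disjoint copies, and every finite subfamily is a split union.} Otherwise the largest number that fit is $\exp(\Theta(\epsilon^{-3}))$.
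\end{thm}

\begin{proof}
A color-split block has a lattice position with $t=0$. Suppose all blocks are color-split. Make each block a class and carry out the construction above with $t=0$, omitting the folding. The set (\ref{eq:region}) projects vertically onto $T_{P,c}$. So $L$ has a position in which the \emph{projections} of constrained components are $3/5$ apart. Flatten copies of this position into disjoint horizontal slabs.

If some block is not color-split, it has a non-split piece with at least two colors. Call one of these colors red, and call all other colors blue. Apply (\ref{eq:heegaard}) and Lemma \ref{lm:surgery} to the $n$ copies of this block. As before we get $\log n = O(\epsilon^{-3})$. The lower bound on $n$ follows from Theorem \ref{thm:volume}.
\end{proof}

For example, any Brunnian link of four components packs infinitely often if we keep only the first component from the second and the third from the fourth.

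We turn to the constant in the exponent. Following the higher-dimensional formulation in \cite{freedman23}, we now prescribe only linking numbers. Let $d=p+q+1$ with $p,q \geq 1$, and let $M$ be an $n \times n$ matrix over $\Z_2$ with ones on the diagonal. A \emph{realization} of $M$ is a family of disjoint connected closed submanifolds $r_1,\dots,r_n$ and $b_1,\dots,b_n$ of $\R^d$, of dimensions $p$ and $q$ respectively, with
\[
\Link(r_i,b_j) = M_{ij} \pmod 2, \qquad \dist(r_j,b_j) \geq 1.
\]
If $p=q$ we also ask that components of the same color have linking number zero. Let $V_d(M)$ be the infimal volume of a cube containing a realization. Freedman's number $n_{\max}(\epsilon)$ is the largest $n$ for which the $n\times n$ identity matrix is realized in a cube of side $\epsilon^{-1}$.

The density will be defined without any linking.

\begin{defin*}
A \emph{touching family} is a family of pairs $(R_a,B_a)$ of nonempty compact connected sets such that $\dist(R_a,B_a) \geq 1$ for all $a$, and $R_a \cap B_{a'} \neq \emptyset$ for all $a \neq a'$. Let $F(s)$ be the largest size of a touching family in $[0,s]^d$.
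\end{defin*}

Distinct members of a touching family color a fine tiling differently, so $\log F(s) = O(s^d)$.

\begin{thm}\label{thm:threshold}
The limit $\sigma_d = \lim_{s \to \infty} s^{-d}\log F(s)$ exists and is positive. As $n \to \infty$, every $n \times n$ matrix $M$ as above satisfies
\[
V_d(M) \leq (1+o(1))\, \frac{\log n}{\sigma_d},
\]
and all but a fraction $2^{-n}$ of them satisfy $V_d(M) \geq (1-o(1))\,\sigma_d^{-1}\log n$.
\end{thm}

Call a touching family in a box $[0,w]^{d-1} \times [0,h]$ \emph{rooted} if every $R_a$ contains the top face and every $B_a$ contains the bottom face. If it has $m$ members, its \emph{rate} is
\[
\tau = \frac{\log m}{(w+1)^{d-1}h}.
\]

The basic example is a pair of combs. Take $h=2$, and let $A \subset [0,w]^{d-1}$ be \emph{$1$-separated}, meaning that its points are at mutual distance $\geq 1$. For each $T \subset A$ with $\lfloor \abs{A}/2 \rfloor$ elements, put
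\begin{equation}\label{eq:comb}
R_T = (\text{top face}) \cup \big(T \times [1,2]\big), \qquad B_T = (\text{bottom face}) \cup \big((A \setminus T) \times [0,1]\big).
\end{equation}
If $T \neq T'$, a point of $T \setminus T'$ gives a point of $R_T \cap B_{T'}$. So this is a rooted family, with at least $2^{\abs{A}}/(\abs{A}+1)$ members.

\begin{lemma}\label{lm:product}
Suppose there is a rooted family of rate $\tau$. Then, as $s \to \infty$, the cube $[0,s]^d$ contains a touching family of size $n(s) = \exp((\tau-o(1))s^d)$. Moreover $V_d(M) \leq s^d$ for every $M$ of size at most $n(s)$.
\end{lemma}

\begin{proof}
Leave a margin of fixed large width inside the cube, and fill the rest with horizontal layers of copies of the box. Leave gaps of width $1$ between the boxes in a layer, and turn every second layer upside down. The horizontal plates bounding the layers are then alternately red and blue. In the margin place a round $p$-sphere and a round $q$-sphere with linking number one. Join the first to all red plates and the second to all blue plates by arcs. The arcs leave the plates horizontally and then stay at distance $\geq 1$ from the boxes. There is room to keep the resulting connected red set $R_0$ at distance $\geq 1$ from the blue set $B_0$.

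Now choose a member of the rooted family in each box, independently. Add the chosen red sets to $R_0$ and the chosen blue sets to $B_0$. By rootedness, the blue part of each box is at distance $\geq 1$ from the hyperplane of every red plate, and likewise with the colors exchanged. So the two resulting connected sets are at distance $\geq 1$. Two different choices differ in some box, and they touch there in both orders. This gives the required family $(R_a,B_a)$.

Given $M$, assign distinct members $(R_i,B_i)$ to its indices. Start with disjoint spheres $r_i$, concentric with and very close to the round $p$-sphere, in the affine subspace that it spans. Choose the $b_j$ similarly near the $q$-sphere. All red--blue linking numbers are now $1$, and all others are $0$.

For each pair with $M_{ij}=0$, choose a point of $R_i \cap B_j$. Push a thin finger from $r_i$ to this point, staying within $\eta$ of $R_i$. Push one from $b_j$ to it, staying within $\eta$ of $B_j$. Since $p,q \leq d-2$, the guiding arcs can be chosen to miss everything built so far. Pass one fingertip through the other. This changes $\Link(r_i,b_j)$ by one and changes no other linking number. At the end $\dist(r_j,b_j) \geq 1-2\eta$. Rescale, and let $\eta \to 0$.
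\end{proof}

A general touching family need not be rooted, and its red sets may be walled in by its blue sets. The next lemma opens two exits at negligible cost.

\begin{lemma}\label{lm:root}
For $0<\eta<1/4$ and $s \geq 1$, there is a rooted family with at least $F(s)\,(C_d s/\eta)^{-2d}$ members in a box whose sides are at most $s/(1-2\eta)+12$.
\end{lemma}

\begin{proof}
Choose an $\eta$-dense set of at most $(C_d s/\eta)^d$ interior points of $[0,s]^d$, no two sharing a coordinate. By the pigeonhole principle, a largest touching family has a subfamily of the stated size in which every $R_a$ comes within $\eta$ of one such point $\xi$, and every $B_a$ comes within $\eta$ of another, $\zeta$. Add short segments and rescale. We then have a touching family in a cube $Q$ of side $s/(1-2\eta)$, with $\xi \in R_a$ and $\zeta \in B_a$ for all $a$.

Let $Q'$ be a cube whose side is longer by $8$. Define $\pi \colon Q' \to Q$ coordinate by coordinate: it collapses one interval of length $4$ to $\xi_i$ and another to $\zeta_i$, and is a translation on the remaining intervals. This map is $1$-Lipschitz. The preimages of the vertical lines through $\xi$ and $\zeta$ are disjoint shafts, with cross-section a $(d-1)$-cube of side $4$. Remove from $Q'$ the points lying over the interiors of these cross-sections. Each fiber of $\pi$ remains nonempty and connected, because the boundary of a $(d-1)$-cube is connected for $d \geq 3$. Hence the preimages $R'_a$ and $B'_a$ in what remains are connected, and they form a touching family.

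To each $R'_a$ add three pieces. The first is a horizontal segment in $\pi^{-1}(\xi)$ from the wall of the $\xi$-shaft to its axis. The second is that axis, continued upward to height $2$ above $Q'$. The third is a horizontal face at that height. Extend each $B'_a$ downward through the $\zeta$-shaft in the same way. The red and blue segments lie in $\pi^{-1}(R_a)$ and $\pi^{-1}(B_a)$ respectively. The axes and faces are at distance $\geq 2$ from everything of the opposite color. So the separation is still at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $\sigma_d$ be the upper limit of $s^{-d}\log F(s)$. It is finite, and it is positive by (\ref{eq:comb}) and Lemma \ref{lm:product}. Taking $\eta$ small and $s$ large in Lemma \ref{lm:root} gives rooted families with rates as close to $\sigma_d$ as we wish. Lemma \ref{lm:product} then shows that the limit exists, and gives the upper bound on $V_d(M)$.

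For the lower bound, fix $0<\eta<1/4$ and define $s$ by $s^d = (1-2\eta)^{d+1}\sigma_d^{-1}\log n$. Cut $[0,s]^d$ into $O(s^d)$ closed cubical tiles of diameter at most $\eta$. Given a realization of $M$ in this cube, let $R_i$ and $B_i$ be the unions of the tiles meeting $r_i$ and $b_i$. These sets are connected and at distance $\geq 1-2\eta$. Choose cellular $\Z_2$-cycles $\alpha_i$ and $\beta_i$ homologous to $r_i$ in $R_i$ and to $b_i$ in $B_i$. The \emph{record} $(R_i,B_i,\alpha_i,\beta_i)$ has at most $2^{K}$ possible values, where $K=O(s^d)$ with a constant depending on $d$ and $\eta$.

Call an ordered pair $i \neq j$ \emph{determined} if $R_i \cap B_j = \emptyset$. For such a pair, $M_{ij} = \Link(\alpha_i,\beta_j)$ can be read from the records. There are at most $2^{Kn}$ lists of $n$ records. A list with more than $(K+1)n$ determined pairs is consistent with at most a fraction $2^{-(K+1)n}$ of all matrices. So, apart from a fraction $2^{-n}$ of the matrices, every realization in $[0,s]^d$ has at most $(K+1)n$ determined pairs.

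For such a realization, join $i$ to $j$ if $(i,j)$ or $(j,i)$ is determined. This graph has average degree at most $2K+2$, so by Tur\'an's theorem it has an independent set of size at least $n/(2K+3)$. After rescaling, the corresponding pairs $(R_i,B_i)$ form a touching family. Hence
\[
n \leq (2K+3)\, F\Big(\frac{s}{1-2\eta}\Big) = n^{1-2\eta+o(1)},
\]
which is false for large $n$. So all the non-exceptional matrices have $V_d(M) \geq s^d$. Let $\eta \to 0$.
\end{proof}

We can now compare links with balls. Let $\rho_d$ be the limit, as $s \to \infty$, of $s^{-d}$ times the largest size of a $1$-separated subset of $[0,s]^d$. This is the optimal number of centers per unit volume in a packing of $\R^d$ by balls of diameter $1$. Equivalently, $\rho_d$ is the optimal packing density $\Delta_d$ divided by the volume of one such ball.

\begin{thm}\label{thm:spheres}
For all $p,q \geq 1$ and $d=p+q+1$,
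\[
\frac{\rho_d}{5\sqrt d} \;\leq\; \sigma_d \;\leq\; \liminf_{\epsilon \to 0} \epsilon^d \log n_{\max}(\epsilon) \;\leq\; \limsup_{\epsilon \to 0} \epsilon^d \log n_{\max}(\epsilon) \;\leq\; 8\,(d \log d)\, \rho_d .
\]
\end{thm}

\begin{proof}
Take $A$ as large as possible in (\ref{eq:comb}) and let $w \to \infty$. Lemma \ref{lm:product} gives $\sigma_d \geq \frac12 (\log 2)\rho_{d-1}$. Next, a largest $1$-separated subset of $[0,s]^d$ has at least $(\rho_d-o(1))s^{d-1}/\sqrt d$ points in some horizontal slab of thickness $1/\sqrt d$. Their vertical projections are $\sqrt{1-1/d}$-separated. Therefore
\[
\rho_{d-1} \geq (1-1/d)^{(d-1)/2}\frac{\rho_d}{\sqrt d} \geq \frac{\rho_d}{\sqrt{ed}},
\]
and the first inequality follows. The second is Theorem \ref{thm:threshold} applied to the identity matrix.

For the last inequality we label each pair by a sphere packing, in place of a coloring. Suppose the $n \times n$ identity is realized in $[0,s]^d$, with $s$ large. Put $\eta=1/(4d)$ and $\theta=1-3\eta$. Cut the cube into $N=\lceil s\sqrt d/\eta \rceil^d$ equal closed tiles, each of diameter at most $\eta$. Among the centers of the tiles meeting $r_i$, choose a maximal $\theta$-separated subset $A_i$.

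For a set $A$ of centers, let $W(A)$ be the union of the tiles whose centers are at distance less than $\theta$ from $A$. By maximality, $r_i \subset W(A_i)$. Every point of $W(A_i)$ is within $\theta+\eta<1$ of $r_i$, so $b_i$ misses $W(A_i)$.

Consider all the indices $i$ with $A_i$ equal to a given $A$. Their linking matrix is an identity matrix, and it factors through the linking pairing
\[
H_p\big(W(A);\Z_2\big) \times H_q\big(\R^d \setminus W(A);\Z_2\big) \longrightarrow \Z_2 .
\]
So there are at most $\dim H_p(W(A);\Z_2) \leq 3^dN$ such indices.

Let $D$ be the largest size of a $\theta$-separated subset of the cube. Then $D=(\rho_d+o(1))(s/\theta)^d$, and $D \leq N$ since a tile holds at most one point of such a set. There are at most $(eN/D)^D$ possible sets $A$, whence
\[
\log n \leq \log(3^dN) + D\log(eN/D).
\]
The integer lattice shows $\rho_d \geq 1$, so $N/D \leq (1+o(1))(4d^{3/2})^d$. Also $\theta^{-d} \leq (4/3)^3$ for $d \geq 3$. Thus
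\[
\limsup_{s \to \infty} s^{-d}\log n \leq (4/3)^3\big(1+d\log(4d^{3/2})\big)\rho_d \leq 8\,(d\log d)\,\rho_d . \qedhere
\]
\end{proof}

\begin{note}
For $2 \leq p \leq q-2$, Theorem \ref{thm:spheres} also holds with $n_{\max}$ counting true split unions of Hopf links $S^p \sqcup S^q$. The upper bound applies to these as it stands. In Lemma \ref{lm:product} the blue spheres form an unlink, and the signs of the crossings can be chosen to make the integer linking matrix the identity. The complement of the unlink is $(p-1)$-connected, so by the Hurewicz theorem $r_i$ is homotopic there to a meridian of $b_i$. Since $d \geq 2p+3$, general position turns these homotopies into an isotopy of the red link.
\end{note}

\section{Discussion}

By Theorem \ref{thm:spheres}, the exponential rate in $d$ of Freedman's exponent is exactly that of sphere packing. Any exponential improvement for either problem, in either direction, is one for the other. The theorem also shows what is lost by counting the colorings of a tiling. By the isodiametric inequality, tiles of diameter at most $1$ number at least $\rho_d/\Delta_d$ per unit volume, and $1/\Delta_d$ is exponentially large \cite{KL78}.

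Several things are not proved here. We do not show that $\epsilon^d\log n_{\max}(\epsilon)$ converges. The identity matrix may be one of the exceptions in Theorem \ref{thm:threshold}, since many of its zeros could be supplied by orthogonal homology classes, with no touching at all. We expect that this gives no advantage and that the limit is $\sigma_d$. Nor do we know the value of $\sigma_d$ in any dimension. Combs over the hexagonal lattice give $\sigma_3 \geq (\log 2)/\sqrt3 > 0.4$.

We also do not have a sharp constant in Theorem \ref{thm:volume}. An efficient touching family in dimension three might make its contacts along knotted arcs. Linking numbers ignore this, but isotopy types do not. Finally, Lemma \ref{lm:braid} uses the block structure in an essential way, and Theorem \ref{thm:dichotomy} is left open for an arbitrary set of constrained pairs. The proof suggests a question. If infinitely many copies of a link can be packed, must it have a planar diagram in which no constrained pair crosses?

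\section{Acknowledgements}

The problem, the coloring argument and the use of linking matrices are due to Freedman \cite{freedman23}, and Lemma \ref{lm:surgery} is a version of his argument in \cite{freedman24}. The idea of labeling links by binary words, so that any two can cross where their words differ, is due to Manin and Portnoy \cite{MP23}. Lemma \ref{lm:braid} is a short consequence of Artin's relations and may be known. Touching families are a geometric form of Bollob\'as's set pairs \cite{bollobas65}, and $\sigma_d$ is a zero-error capacity of the kind studied in \cites{shannon56,GKV93}. Encoding a well-separated pair of sets by a net, as in Theorem \ref{thm:spheres}, is an idea from learning theory \cite{GKN14}.

\end{document}
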